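\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Core conjecture for $(m,X)$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Kan extensions and the core conjecture\\ for Lipschitz selections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shvartsman's core conjecture concerns mappings into the compact convex sets of dimension at most $m$ in a Banach space $X$. It asserts that such a mapping, if it has Lipschitz selections on small finite sets, becomes Lipschitz for the Hausdorff distance after $\min\{m+1,\dim X\}$ balanced refinements. This was known for $m=1$ and for $\dim X\le 2$. We decide the conjecture for all $m$ and $X$: it holds precisely if $m\le2$ or $\dim X\le2$.

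In Euclidean three-space, and in every infinite-dimensional Banach space, no fixed number of refinements suffices. On the other hand, the conjectured number of refinements always gives a mapping that lies between two cores.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Lipschitz selection problem starts from a pseudometric space $M=(M,\rho)$ and a mapping $F\colon M\to\K_m(X)$. Here $m\ge1$ and $\K_m(X)$ is the set of non-empty compact convex subsets, of dimension at most $m$, of a real Banach space $X\ne0$. The problem asks for a Lipschitz map $f\colon M\to X$ that is a \emph{selection} of $F$, that is $f(x)\in F(x)$ for all $x\in M$. Throughout we write
\[
\ell=\min\{m+1,\dim X\}.
\]
The finiteness principle of Fefferman and Shvartsman (Theorem~1.1 of \cite{FS}) provides a constant $\gamma_m\ge1$, depending on $m$ only, such that the following holds for all $\lambda>0$.
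\begin{enumerate}
\item[(FP)] If the restriction of $F$ to every subset of at most $2^\ell$ points has a $\lambda$-Lipschitz selection, then $F$ has a $\gamma_m\lambda$-Lipschitz selection.
\end{enumerate}
Its proof passes through a \emph{$\gamma$-core} of $F$: a mapping $G\colon M\to\K_m(X)$, with $G(x)\subseteq F(x)$ for all $x$, that is $\gamma$-Lipschitz for the Hausdorff distance. The core of \cite{FS} is obtained from selections over metric trees of unbounded size. In \cite{S21} Shvartsman proposed an explicit formula instead. Writing $B$ for the closed unit ball of $X$, the \emph{balanced refinements} of $F$ with parameters $\lambda_1,\lambda_2,\dots>0$ are given by $F^{[0]}=F$ and
\begin{equation}\label{refinement}
F^{[j]}(x)=\bigcap_{z\in M}\bigl(F^{[j-1]}(z)+\lambda_j\rho(x,z)B\bigr).
\end{equation}

\begin{conjecture}[Shvartsman \cite{S21}]
There are constants $\lambda_1,\dots,\lambda_\ell,\gamma\ge1$ with the following property. If $F\colon M\to\K_m(X)$ has a $1$-Lipschitz selection on every subset of at most $2^\ell$ points, then $F^{[\ell]}$ is a $\gamma$-core of $F$.
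\end{conjecture}

Shvartsman proves this in \cite{S21} for $m=1$ and for $\dim X=2$, and the case $\dim X=1$ is elementary. To our knowledge all other cases have remained open. In this paper we decide all of them, and prove the following.
\begin{enumerate}[label=-]
\item The conjecture holds for $m=2$ and every $X$. It fails whenever $m\ge3$ and $\dim X\ge3$, whatever the norm, and does so for mappings on finite metric spaces that have a constant selection (Theorem~\ref{main}).
\item In Euclidean three-space, in every infinite-dimensional space and in many other spaces it cannot be repaired by taking more refinements (Theorem~\ref{never}).
\item For all $m$ and $X$ the conjecture becomes true if we only ask that $F^{[\ell]}$ lie between two cores, with comparable constants (Theorem~\ref{between}).
\end{enumerate}

Refinements can be described in the language of Koudenburg's treatment \cite{K} of Berge's maximum theorem. There an optimised function is regarded as a Kan extension along a relation, which may take metric values, and the maximum theorem becomes the statement that continuity passes to Kan extensions under an exactness condition. Formula \eqref{refinement} is the only possible candidate for the right Kan extension in the diagram
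\[
\begin{tikzcd}[column sep=small]
M\arrow[rr,"\lambda_j\rho"]\arrow[dr,dashed,"F^{[j]}"'] && M\arrow[dl,"F^{[j-1]}"]\\
&\{\text{compact convex sets}\}&
\end{tikzcd}
\]
and if it were that Kan extension then it would be Lipschitz automatically. What always exists is the Kan extension of the distance functions of $F^{[j-1]}$. It is Lipschitz, and $F^{[j]}$ is its zero set. We show that for sets of dimension two the third refinement is exact up to a constant, in the sense that this Kan extension bounds the distance to its zero set. This is enough for the Lipschitz property to carry over.

For the counterexamples we note that if $F^{[k]}$ is a core then the maximum of a linear functional over $F^{[k]}(x)$ is Lipschitz in $x$. Applying this to long cones, we reduce the problem to that of finding mappings whose refinements stay non-empty for exactly $k-1$ steps. We construct these on binary trees.

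Two limitations should be pointed out. Our positive results use (FP), so they do not give a new proof of it. Moreover for some finite-dimensional norms, such as the maximum norm on $\R^3$, we show that $\ell$ refinements do not suffice but do not decide whether a larger fixed number does.

\section*{Outline}

Section~\ref{kan} describes refinements in terms of Kan extensions and proves a maximum theorem for exact refinements. In Section~\ref{exact} we verify its hypothesis for sets of dimension two.

Section~\ref{critical} introduces critical mappings, together with two constructions: the first turns a critical mapping into a counterexample, and the second trades one dimension for one refinement. Critical mappings into normed planes are constructed in Section~\ref{planes}. These results are combined in Section~\ref{conj}, where the conjecture is decided.

Finally Section~\ref{through} shows that every point of the $\ell$-th refinement lies on a Lipschitz selection.

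\section{Refinements as Kan extensions}\label{kan}

In this section we fix notation and isolate the condition that makes a refinement into a core. We assume that $\rho$ is finite, since parts of $M$ at infinite distance do not interact. We write $a\ominus b=\max\{a-b,0\}$, and $d(v,K)$ for the distance from $v$ to $K$, with $d(v,\emptyset)=\infty$. For compact $K$ we have $K+sB=\{v\mid d(v,K)\le s\}$. Inclusions between mappings are meant pointwise.

We use \eqref{refinement} for any mapping with compact values, and write $R_\lambda F$ for a single refinement with parameter $\lambda$. The following facts are immediate.
\begin{enumerate}[label=-]
\item The sets $F^{[j]}(x)$ are compact and decrease with $j$. They are convex if the values of $F$ are.
\item They increase with $F$, with $\rho$ and with the parameters.
\item They do not change when $X$ is replaced by a larger space.
\item A selection of $F$ that is $\lambda_i$-Lipschitz for all $i\le j$ is a selection of $F^{[j]}$.
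\end{enumerate}

Let $N$ be a generalised metric space in the sense of Lawvere \cite{L}, and $e\colon M\to N$ any function. By Proposition~2.2 of \cite{K}, the right Kan extension of $e$ along the metric relation $\lambda\rho$ is a map $r\colon M\to N$ satisfying
\begin{equation}\label{ran}
N(a,rx)=\sup_{z\in M}N(a,ez)\ominus\lambda\rho(x,z)
\end{equation}
for all $a\in N$ and $x\in M$. For $N=[0,\infty]$, with $N(a,b)=b\ominus a$, it always exists. Taking $ez=d(v,F^{[j-1]}(z))$, where $v\in X$, we obtain the optimised functions
\[
r_j(x,v)=\sup_{z\in M}\,d\bigl(v,F^{[j-1]}(z)\bigr)\ominus\lambda_j\rho(x,z).
\]
The inequality below is the metric form of the continuity of right Kan extensions; compare Theorem~7.1 of \cite{K}.

\begin{proposition}\label{lipschitz}
We have $F^{[j]}(x)=\{v\mid r_j(x,v)=0\}$ and
\[
r_j(y,w)\le r_j(x,v)+\lambda_j\rho(x,y)+\nm{v-w}.
\]
\end{proposition}
\begin{proof}
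The first assertion restates \eqref{refinement}. By the triangle inequalities for $\rho$ and for the norm, each term of the supremum defining $r_j$ satisfies the second assertion. Hence so does the supremum.
\end{proof}

Now let $N$ consist of the compact convex subsets of $X$, with $N(A,K)=\sup_{v\in A}d(v,K)$. Taking singletons for $a$ in \eqref{ran} shows that the Kan extension of $F^{[j-1]}$ exists precisely if $d(v,F^{[j]}(x))=r_j(x,v)$ for all $x$ and $v$, and that it then equals $F^{[j]}$. A weaker condition is enough for our purposes. It takes the place that the Beck--Chevalley condition has in \cite{K}.

\begin{definition}
The refinement $F^{[j]}$, where $j\ge1$, is called \emph{$c$-exact} if
\[
d\bigl(v,F^{[j]}(y)\bigr)\le c\,r_j(y,v)
\]
for all $y\in M$ and $v\in F(y)$.
\end{definition}

\begin{theorem}\label{maximum}
Let $F\colon M\to\K_m(X)$. If $F^{[j]}$ has non-empty values and is $c$-exact, then it is a $\gamma$-core of $F$ with $\gamma=\lambda_1+c(\lambda_1+\lambda_j)$.
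\end{theorem}
\begin{proof}
Let $v\in F^{[j]}(x)$ and $y\in M$. Since $v\in F^{[1]}(x)$ there is $w\in F(y)$ with $\nm{v-w}\le\lambda_1\rho(x,y)$. Proposition~\ref{lipschitz} gives $r_j(y,w)\le(\lambda_1+\lambda_j)\rho(x,y)$. By exactness $d(v,F^{[j]}(y))\le\gamma\rho(x,y)$.
\end{proof}

\section{Exact refinements}\label{exact}

Here we show that the third refinement of a mapping with two-dimensional values is exact. Throughout this section $F\colon M\to\K_2(X)$ has a $\lambda_1$-Lipschitz selection $f$, and
\[
\lambda_2\ge2\lambda_1,\qquad\lambda_3\ge46\lambda_2.
\]
Thus $f(x)\in F^{[3]}(x)$ for all $x$. As in Shvartsman's treatment of the plane \cite{S21}, we combine Helly's theorem with an estimate for intersections of convex sets. The first lemma is a standard argument with a Slater point; see \cite{R} and \cite{PR}.

\begin{lemma}\label{slater}
Let $K\subseteq X$ be non-empty and convex, and let $s,\delta,c\ge0$. Suppose that $v,a\in X$ satisfy
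\[
d(v,K)\le s+\delta,\qquad d(a,K)\le s/2,\qquad\nm{v-a}\le c(s+\delta).
\]
Then the segment $[v,a]$ contains a point $w$ with $d(w,K)\le s$ and $\nm{v-w}\le2c\delta$.
\end{lemma}
\begin{proof}
If $\delta=0$ take $w=v$. Otherwise take $w=(1-t)v+ta$ with $t=\delta/(\delta+s/2)$. By convexity $d(w,K)\le s+\delta-t(\delta+s/2)=s$, while $\nm{v-w}\le tc(s+\delta)\le2c\delta$.
\end{proof}

After the first refinement a single constraint can be met at proportional cost.

\begin{lemma}\label{single}
Let $j\in\{1,2\}$, $\lambda\ge2\lambda_1$, $\delta\ge0$ and $y,z\in M$. If $v\in F(y)$ satisfies $d(v,F^{[j]}(z))\le\lambda\rho(y,z)+\delta$, then there is $w\in F(y)$ with
\[
d\bigl(w,F^{[j]}(z)\bigr)\le\lambda\rho(y,z)\qquad\text{and}\qquad\nm{v-w}\le3\delta.
\]
\end{lemma}
\begin{proof}
Put $s=\lambda\rho(y,z)$ and choose $u\in F^{[j]}(z)$ with $\nm{v-u}\le s+\delta$. As $u\in F^{[1]}(z)$ there is $a\in F(y)$ with $\nm{u-a}\le s/2$. Apply Lemma~\ref{slater} with $c=3/2$.
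\end{proof}

The next lemma shows that two values of the second refinement cannot stay far apart over a long stretch.

\begin{lemma}\label{close}
Let $u\in F^{[2]}(z)$ and $u'\in F^{[2]}(z')$, and put $R=\rho(z,z')$. There are $a\in F^{[2]}(z)$ and $a'\in F^{[2]}(z')$ with
\[
\nm{a-a'}\le11\lambda_2R\qquad\text{and}\qquad\nm{a-u}\le\nm{u-u'}+6\lambda_2R.
\]
\end{lemma}
\begin{proof}
Choose $\bar u\in F(z')$ with $\nm{u-\bar u}\le\lambda_1R$, and write $o=f(z')$. The set $F^{[2]}(z')$ is the intersection of the convex sets
\[
K_w=F(z')\cap\bigl(F^{[1]}(w)+\lambda_2\rho(z',w)B\bigr),\qquad w\in M,
\]
each of which contains $o$ and $u'$. We have
\[
d\bigl(\bar u,F^{[1]}(w)\bigr)\le\lambda_1R+\lambda_2\rho(z,w)\le\lambda_2\rho(z',w)+(\lambda_1+\lambda_2)R.
\]
By Lemma~\ref{single} each $K_w$ therefore contains a point $u_w$ within $\delta=5\lambda_2R$ of $\bar u$.

Put $E=\nm{u-u'}+\delta$ and $L=\nm{\bar u-o}$. Both $u'$ and the $u_w$ lie within $E$ of $\bar u$. If $L\le E$ then $a=f(z)$ and $a'=o$ are as required, because $\nm{a-u}\le\lambda_1R+L+\lambda_1R$.

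Assume that $L>E$. Choose a functional $\varphi$ of norm one with $\varphi(\bar u-o)=L$. The points $v$ of the affine hull of $F(z')$ with $\varphi(v-o)=L-E$ form an affine space $A$ of dimension at most one. For $v\in F(z')$ with $\nm{v-\bar u}\le E$ we have $\alpha=\varphi(v-o)\ge L-E$, so that
\[
\pi(v)=o+\frac{L-E}{\alpha}(v-o)
\]
lies in $A\cap[o,v]$. Since $|L-\alpha|\le\nm{v-\bar u}$, the identity
\[
\pi(v)-\pi(\bar u)=\frac{L-E}{\alpha}\Bigl((v-\bar u)+\frac{L-\alpha}{L}(\bar u-o)\Bigr)
\]
gives $\nm{\pi(v)-\pi(\bar u)}\le2\nm{v-\bar u}$.

Hence every $\pi(u_w)$ lies in the interval $I=A\cap(\pi(\bar u)+2\delta B)$. Let $a'$ be the point of $I$ nearest to $\pi(u')$. For each $w$ it lies between $\pi(u')$ and $\pi(u_w)$, both of which are in $K_w$. Thus $a'\in F^{[2]}(z')$.

Finally let $a=f(z)+(1-E/L)(u-f(z))$, which lies in $F^{[2]}(z)$. Comparing with $\pi(\bar u)=o+(1-E/L)(\bar u-o)$ we find $\nm{a-\pi(\bar u)}\le\lambda_1R$. It follows that
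\[
\nm{a-a'}\le\lambda_1R+2\delta\qquad\text{and}\qquad\nm{a-u}\le\lambda_1R+E+\lambda_1R,
\]
which imply the asserted bounds.
\end{proof}

\begin{theorem}\label{two}
The refinement $F^{[3]}$ is $35$-exact. Hence it is a $36\lambda_3$-core of $F$.
\end{theorem}
\begin{proof}
Let $v\in F(y)$ and $r=r_3(y,v)$, which is finite as $r_3(y,f(y))=0$. The set $F^{[3]}(y)$ is the intersection of the sets
\[
A_z=F(y)\cap\bigl(F^{[2]}(z)+\lambda_3\rho(y,z)B\bigr),\qquad z\in M.
\]
We have to show that it meets $F(y)\cap(v+35rB)$. All these sets are compact convex subsets of an affine space of dimension at most two, and every $A_z$ contains $f(y)$. By Helly's theorem it suffices to find, for any $z_1$ and $z_2$, a point of $A_{z_1}\cap A_{z_2}$ within $35r$ of $v$.

Write $R_i=\rho(y,z_i)$ and assume that $R_1\le R_2$. Lemma~\ref{single} gives $v_1\in A_{z_1}$ with $\nm{v-v_1}\le3r$. Put $s=\lambda_3R_2$ and $\delta=4r$. There are $u_i\in F^{[2]}(z_i)$ with
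\[
\nm{v_1-u_1}\le s\qquad\text{and}\qquad\nm{v_1-u_2}\le s+\delta.
\]
As $\rho(z_1,z_2)\le2R_2$, Lemma~\ref{close} gives $a_i\in F^{[2]}(z_i)$ with
\[
\nm{a_1-a_2}\le22\lambda_2R_2\qquad\text{and}\qquad\nm{a_1-u_1}\le2s+\delta+12\lambda_2R_2.
\]
Choose $a\in F(y)$ with $\nm{a-a_1}\le\lambda_1R_1$. Then $a\in A_{z_1}$, while
\[
d\bigl(a,F^{[2]}(z_2)\bigr)\le23\lambda_2R_2\le s/2,\qquad
\nm{v_1-a}\le3s+\delta+13\lambda_2R_2\le4(s+\delta).
\]
By Lemma~\ref{slater} the segment $[v_1,a]\subseteq A_{z_1}$ contains a point of $A_{z_2}$ within $8\delta=32r$ of $v_1$. That point is within $35r$ of $v$.

The second assertion follows from Theorem~\ref{maximum}, because $36\lambda_1\le\lambda_3$.
\end{proof}

\section{Critical mappings}\label{critical}

We now turn to the counterexamples. These will be cones over mappings whose refinements become empty at a prescribed step. In this section $M$ is finite and $Z$ is a finite-dimensional normed space.

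\begin{definition}
A mapping $F$ from $M$ to the compact convex subsets of $Z$ is \emph{critical} for $(\lambda_1,\dots,\lambda_k)$ if all values of $F^{[k-1]}$ are non-empty while some value of $F^{[k]}$ is empty. It is \emph{affine} if there are a compact convex set $C$ and affine subspaces $A(z)\subseteq Z$ such that $F(z)=C\cap A(z)$ for all $z\in M$.
\end{definition}

\begin{lemma}\label{stable}
Suppose that $F^{[k]}(y)=\emptyset$. For small $\delta>0$ this remains true after replacing $F$ by $F+\delta B$, replacing each $\lambda_i$ by $(1+\delta)\lambda_i$, and adding $\delta$ to all distances between distinct points of $M$.
\end{lemma}
\begin{proof}
If compact sets $K_\delta$ and radii $s_\delta$ decrease to $K$ and $s$ as $\delta\downarrow0$, then $K_\delta+s_\delta B$ decreases to $K+sB$. By induction on $j$, the modified $j$-th refinements decrease to $F^{[j]}$. A decreasing family of compact sets with empty intersection has an empty member.
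\end{proof}

By monotonicity the lemma also applies when only some of the three changes are made. In particular a critical mapping on a pseudometric space stays critical for a nearby metric. We will therefore assume that critical mappings are defined on metric spaces.

\begin{proposition}\label{cone}
Let $F\colon M\to\K_n(Z)$ be critical for $(\lambda_1,\dots,\lambda_k)$. There is $\delta>0$ with the following property. Let $Y$ be a normed space of dimension $\dim Z+1$ and $Q\colon Y\to Z$ a linear map with
\[
B_Z\subseteq QB_Y\subseteq(1+\delta)B_Z.
\]
Then for every $\gamma$ there is a mapping $G$ from a finite metric space to $\K_{n+1}(Y)$, all of whose values contain $0$, such that $G^{[k]}$ is not $\gamma$-Lipschitz.
\end{proposition}
\begin{proof}
Choose $y$ with $F^{[k]}(y)=\emptyset$. Adjoin to $M$ a point $x$ with $\rho(x,z)=D+\rho(y,z)$, and let $F(x)$ be a singleton. Take $D$ so large that each $\lambda_iD$ exceeds the diameter of the union of all values. As long as the values are non-empty, $x$ and the old points then impose no conditions on each other. Hence the first $k$ refinements are unchanged at the old points, and $F^{[k]}(x)=F(x)\ne\emptyset$. From now on $M$ includes $x$.

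By Lemma~\ref{stable} there is $\delta>0$ such that the refinements $H^{[i]}$ of $H=F+\delta B_Z$, with parameters $(1+\delta)\lambda_i$, satisfy $H^{[k]}(y)=\emptyset$. Choose $0<\sigma<1/2$ with $2\sigma\nm v\le\delta$ for all $v$ in the values of $F$.

Given $Y$ and $Q$, identify $Y$ linearly with $Z\times\R$ so that $Q$ is the first projection, and let $\varphi$ be the second. For $L>0$ consider the cones
\[
G(z)=\{t(v,L)\mid v\in F(z),\ 0\le t\le1\}\in\K_{n+1}(Y).
\]
Put $b=\nm\varphi\max_i\lambda_i\diam M$ and $b'=\nm\varphi\gamma\rho(x,y)$. We claim that for large $L$ the following hold for $0\le i\le k$ and $z\in M$.
\begin{enumerate}[label=(\alph*)]
\item If $v\in F^{[i]}(z)$ and $|t-(1-\sigma)|\le(k-i)b/L$, then $t(v,L)\in G^{[i]}(z)$.
\item If $u\in G^{[i]}(z)$ and $\varphi(u)\ge(1-\sigma)L-b'-(k-i)b$, then $Qu\in H^{[i]}(z)$.
\end{enumerate}
Granting this, consider the optimised function $\hat\varphi(z)=\max\{\varphi(u)\mid u\in G^{[k]}(z)\}$. Taking $i=k$ gives $\hat\varphi(x)\ge(1-\sigma)L$ and $\hat\varphi(y)<(1-\sigma)L-b'$. If $G^{[k]}$ were $\gamma$-Lipschitz then $\hat\varphi$ would be $\nm\varphi\gamma$-Lipschitz, which contradicts the choice of $b'$.

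To prove (a) take $L\ge2kb/\sigma$, so that all $t$ in question lie in $[0,1-\sigma/2]$. The case $i=0$ is clear. Assume (a) for $i$, and let $v$ and $t$ satisfy its hypothesis for $i+1$. Then $t(v,L)\in G^{[i]}(z)$. For $w\ne z$ put $s=\lambda_{i+1}\rho(z,w)$ and choose $v'\in F^{[i]}(w)$ with $\nm{v-v'}\le s$. Since $B_Z\subseteq QB_Y$ there is $\tau$ with $\nm{(t(v-v'),\tau)}\le ts$, and then $|\tau|\le b$. With $t'=t-\tau/L$ we have $t'(v',L)\in G^{[i]}(w)$ by induction, and
\[
t(v,L)-t'(v',L)=\bigl(t(v-v'),\tau\bigr)+\frac\tau L(v',0).
\]
This has norm at most $(1-\sigma/2)s+(b/L)\nm{(v',0)}$. The points $v'$ range over a bounded set and the numbers $s$ over a finite set of positive reals. So for large $L$ the norm is at most $s$ in all cases, which proves (a) for $i+1$.

To prove (b) take $L\ge(b'+kb)/\sigma$. For $i=0$ we have $u=t(v,L)$ with $v\in F(z)$ and $t\ge1-2\sigma$, so that $\nm{Qu-v}\le\delta$. Assume (b) for $i$, and let $u$ satisfy its hypothesis for $i+1$. For each $w$ there is $u'\in G^{[i]}(w)$ with $\nm{u-u'}\le\lambda_{i+1}\rho(z,w)$. Then $\varphi(u')\ge\varphi(u)-b$, so that $Qu'\in H^{[i]}(w)$. As $\nm{Qu-Qu'}\le(1+\delta)\lambda_{i+1}\rho(z,w)$, we conclude that $Qu\in H^{[i+1]}(z)$.
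\end{proof}

\begin{example}
Let $M$ consist of two points at distance $1$, with values $\{0\}$ and $\{2\lambda_1\}$ in $\R$. This mapping is critical for $(\lambda_1)$. Its cones are segments in the plane that meet at a small angle. The proposition recovers the fact that a single refinement does not produce a core for $m=1$.
\end{example}

The second construction delays emptiness by one step, at the cost of one dimension. Nearly parallel affine subspaces, placed at nearby points, are also the device behind the examples showing that the number $2^\ell$ in (FP) is sharp; see \cite{S02} and \cite{FS}.

\begin{proposition}\label{suspension}
Let $Z$ be a hyperplane of a normed space $Z'$, and let $F$ be an affine mapping into $Z$ that is critical for $(\lambda_2,\dots,\lambda_k)$. For every $\lambda_1>0$ there is an affine mapping into $Z'$, with values of dimension at most $\dim Z$, that is critical for $(\lambda_1,\dots,\lambda_k)$.
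\end{proposition}
\begin{proof}
Write $F(z)=C\cap A(z)$ and $n=\dim Z$, and choose a unit vector $e\in Z'\setminus Z$. For each $z$ choose affine functions $g_{z,1},\dots,g_{z,n}$ on $Z$ with common zero set $A(z)$, and put $g_{z,0}=0$. After scaling we may assume that on $C$ their absolute values are at most $1$, and at most $\lambda_1$ times the least non-zero distance in $M$.

Give $M\times\{0,\dots,n\}$ the pseudometric $\rho((z,i),(w,j))=\rho(z,w)$ and define
\[
F'(z,j)=\{v+g_{z,j}(v)e\mid v\in C\}.
\]
Each value is the intersection of $C+[-1,1]e$ with an affine hyperplane. We have $\bigcap_jF'(z,j)=F(z)$, while $C\subseteq F'(w,j)+\lambda_1\rho(z,w)B$ for $w\ne z$. Hence $(R_{\lambda_1}F')(z,i)=F(z)$. The further refinements of $F'$ are thus those of $F$, so that $F'$ is critical.
\end{proof}

\section{Critical mappings into planes}\label{planes}

Two balls that touch at an extreme point determine that point. If the unit sphere is almost flat there, then a slight increase of the radii allows a much larger displacement in the tangent direction. In this section we repeat this effect along a chain of directions, each tangent at the previous one.

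\begin{definition}
Let $\theta>0$. A \emph{$\theta$-flat chain of length $k$} in a normed plane consists of unit vectors $n_1,\dots,n_k$ such that, for each $t<k$, the vector $n_t$ is an extreme point of the unit ball and
\begin{equation}\label{flat}
\nm{n_t+sn_{t+1}}\le1+\theta|s|\qquad\text{for all sufficiently small }|s|.
\end{equation}
\end{definition}

\begin{example}\label{smooth}
A smooth and strictly convex plane has $\theta$-flat chains for every $\theta$ and of every length. Indeed all unit vectors are extreme, and we may take $n_{t+1}$ in the kernel of the norming functional of $n_t$.
\end{example}

\begin{example}\label{octagon}
For $0<\theta<1$ give $\R^2$ the octagonal norm
\[
\nm v=\max\{|v_1|,|v_2|\}+\theta\min\{|v_1|,|v_2|\}.
\]
Alternating the two basis vectors gives $\theta$-flat chains of every length. The norm equals the maximum of $|v_1\pm\theta v_2|$ and $|v_2\pm\theta v_1|$. It also equals
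\[
\theta(|v_1|+|v_2|)+\tfrac{1-\theta}2\bigl(|v_1+v_2|+|v_1-v_2|\bigr).
\]
Thus this plane embeds isometrically in both $l_\infty^4$ and $l_1^4$.
\end{example}

Chains of length two can be found in a quotient of any three-dimensional space.

\begin{proposition}\label{quotient}
Let $Y$ be a three-dimensional normed space and $\theta>0$. Some two-dimensional quotient of $Y$ has a $\theta$-flat chain of length two.
\end{proposition}
\begin{proof}
Choose a smooth boundary point $\varphi$ of the dual ball $B^*$. Let $\Pi$ be its supporting plane and $\Phi=\Pi\cap B^*$. We first find a line $J\subseteq\Pi$ such that $J\cap\Phi$ has diameter less than $\theta$ and contains a smooth point of $B^*$. If $\dim\Phi\le1$, take a line that meets $\Phi$ in $\varphi$ only. If $\dim\Phi=2$, take a line through the relative interior of $\Phi$ that is parallel and close to a line exposing a point of $\Phi$. In this case we replace $\varphi$ by a point of $J$ in the relative interior of $\Phi$, which is again smooth.

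The linear span $W$ of $J$ is the dual of a two-dimensional quotient $Z$ of $Y$. Let $n_1\in Z=W^*$ be equal to $1$ on $J$. It is a unit vector whose norming functionals are the points of $J\cap\Phi$. By the Hahn--Banach theorem $\varphi$ is a smooth point in $W$ too. Hence $n_1$ is the only point of $B_Z$ at which $\varphi$ equals $1$, so that $n_1$ is extreme.

Let $n_2$ be a unit vector with $\varphi(n_2)=0$. The right derivative at $0$ of $s\mapsto\nm{n_1\pm sn_2}$ is the maximum of $\pm\psi(n_2)=\pm(\psi-\varphi)(n_2)$ over $\psi\in J\cap\Phi$. This is less than $\theta$, so \eqref{flat} holds.
\end{proof}

\begin{theorem}\label{tree}
Let $\lambda_1,\dots,\lambda_k>0$ and $\theta=\min_i\lambda_i/(8\max_i\lambda_i)$, and let $Z$ be a normed plane with a $\theta$-flat chain of length $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an affine mapping into $Z$ that is critical for $(\lambda_1,\dots,\lambda_k)$.
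\item For every $\lambda_0>0$ there is an affine mapping into $Z$ that is critical for $(\lambda_0,\lambda_1,\dots,\lambda_k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The parameters.} Let $i_1<\dots<i_h=k$ be the indices $i$ such that $\lambda_i\le\lambda_j$ for all $j\ge i$. Put $i_0=0$ and $\mu_t=\lambda_{i_t}$. Then $\mu_1\le\dots\le\mu_h$. Moreover $\lambda_i>\mu_t$ whenever $i_{t-1}<i<i_t$, since the largest counterexample $i$ would itself be on the list. In particular $\mu_1=\min_i\lambda_i$. (For non-decreasing parameters we simply have $h=k$ and $\mu_t=\lambda_t$.)

Choose $0<\eta\le\mu_h$ with $\lambda_i\ge\mu_t+2\eta$ whenever $i_{t-1}<i<i_t$. Put $\nu_t=\mu_t$ for $t<h$ and $\nu_h=\Lambda=\mu_h+\eta$, so that $2\theta\Lambda\le\mu_1/2$. Choose $0<\eps\le1/2$ such that
\[
4\Lambda\eps\le\min\{\eta,\mu_1/2\}
\]
and such that \eqref{flat} holds for all $t<h$ and $|s|\le2\Lambda\eps/\mu_1$. Write $a_t=\nu_t\eps^t$.

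\emph{The mapping.} Let $M$ be the set of vertices of the full binary tree of height $h$. We write $|z|$ for the height of $z$, so that leaves have height $0$. Edges between heights $t-1$ and $t$ are given length $\eps^t$, and $\rho$ is the path metric. Define $p\colon M\to Z$ by sending the root to $0$ and the two children of a vertex $z$ of height $t$ to $p(z)\pm a_tn_t$. Then $\nm{p(z)}\le2\Lambda\eps\le\Lambda$. Let $C=3\Lambda B$ and
\[
F(z)=\begin{cases}\{p(z)\}&\text{if $z$ is a leaf;}\\C&\text{otherwise.}\end{cases}
\]
This is an affine mapping. To bound its refinements from below we use the sets $P_t=\{p(u)\mid|u|\ge t\}$ and the mappings
\[
W_t(z)=\begin{cases}\{p(z)\}&\text{if $|z|\le t$;}\\P_{t+1}&\text{if $|z|>t$,}\end{cases}\qquad0\le t<h.
\]
We will show that every mapping $E$ with compact convex values and $W_0\subseteq E\subseteq F$ is critical for $(\lambda_1,\dots,\lambda_k)$. This includes part (a).

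\emph{Emptiness.} We claim that $E^{[i_t]}(z)\subseteq\{p(z)\}$ whenever $|z|=t<h$. For $t=0$ this is clear. If it holds for $t-1$, then the two children of $z$ force $E^{[i_t]}(z)$ into both balls of radius $\mu_t\eps^t=a_t$ about $p(z)\pm a_tn_t$. As $n_t$ is extreme these meet in $p(z)$ only, which proves the claim. At the root the corresponding balls have radius $\mu_h\eps^h<a_h$ and are disjoint. So $E^{[k]}$ is empty at the root.

\emph{Three estimates.} If $|z|\le t$ let $z^t$ be the ancestor of $z$ of height $t$, and otherwise let $z^t=z$. Put $d_t(z)=\rho(z,z^t)$. Since the $\nu_i$ are non-decreasing,
\begin{equation}\label{low}
\nm{p(z)-p(w)}\le\nu_t\rho(z,w)\qquad\text{whenever }z^t=w^t.
\end{equation}
Next, if $t<h$ and $q,q'\in P_t$ then
\begin{equation}\label{high}
q-q'=\alpha n_{t+1}+b\qquad\text{with }|\alpha|\le2\Lambda\eps^{t+1}\text{ and }\nm b\le4\Lambda\eps^{t+2}.
\end{equation}
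In particular $\diam P_t\le4\Lambda\eps^{t+1}$, which is also true for $t=h$. Finally, for $1\le t<h$ and $j\in\{\pm1,\pm2\}$, combining \eqref{high} with \eqref{flat} gives
\begin{equation}\label{tangent}
\nm{ja_tn_t+q-q'}\le|j|a_t+\theta|\alpha|+\nm b\le|j|a_t+\mu_1\eps^{t+1}.
\end{equation}

\emph{Non-emptiness.} It suffices to prove that
\begin{enumerate}[label=(\roman*)]
\item $W_{t-1}\subseteq R_{\mu_t+2\eta}W_{t-1}$ for $1\le t\le h$;
\item $W_t\subseteq R_{\mu_t}W_{t-1}$ for $1\le t<h$.
\end{enumerate}
Indeed, induction on $i$ then gives $W_{t-1}\subseteq E^{[i]}$ for $i_{t-1}\le i<i_t$, and hence $W_{h-1}\subseteq E^{[k-1]}$.

Let $z,w\in M$ and $q\in W_{t-1}(z)$, noting that $W_t\subseteq W_{t-1}$. Thus $q=p(z)$ if $|z|<t$, and $q\in P_t$ otherwise. By \eqref{low}, in either case $q$ lies within $\nu_td_t(z)$ of $P_t$. If $|w|\ge t$ then $W_{t-1}(w)=P_t$ and $d_t(z)\le\rho(z,w)$, which gives the inequalities required for both (i) and (ii). So assume that $|w|<t$, in which case $W_{t-1}(w)=\{p(w)\}$.

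For (i), the case where $|z|<t$ and $z^t=w^t$ is covered by \eqref{low}. In all other cases $\rho(z,w)\ge d_t(z)+d_t(w)\ge\eps^t$, and so
\[
\nm{q-p(w)}\le\nu_t\bigl(d_t(z)+d_t(w)\bigr)+\diam P_t\le(\nu_t+4\Lambda\eps)\rho(z,w).
\]
As $\nu_t+4\Lambda\eps\le\mu_t+2\eta$, this proves (i).

For (ii) we have $q\in W_t(z)$ and $\nu_t=\mu_t$. If $z^t=w^t$ then $|z|\le t$, so $q=p(z)$ and \eqref{low} applies. Otherwise the path from $w$ to $z$ contains the edge from $w^t$ to its parent, so that
\begin{equation}\label{gap}
\rho(z,w)\ge d_t(z)+d_t(w)+\eps^{t+1}.
\end{equation}
Notice that $p(w^{t-1})=p(w^t)\pm a_tn_t$ and $d_t(w)=d_{t-1}(w)+\eps^t$. If $|z|\ge t$ then \eqref{low} and \eqref{tangent} give
\[
\nm{q-p(w)}\le\mu_td_{t-1}(w)+a_t+\mu_1\eps^{t+1}\le\mu_t\rho(z,w).
\]
If $|z|<t$ then
\[
p(z^{t-1})-p(w^{t-1})=ja_tn_t+p(z^t)-p(w^t)\qquad\text{with }j\in\{0,\pm2\}.
\]
This has norm at most $2a_t+\mu_1\eps^{t+1}$: for $j=\pm2$ by \eqref{tangent}, and for $j=0$ because $\diam P_t\le a_t$. Hence, by \eqref{low} and \eqref{gap},
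\[
\nm{q-p(w)}\le\mu_t\bigl(d_{t-1}(z)+d_{t-1}(w)\bigr)+2a_t+\mu_1\eps^{t+1}\le\mu_t\rho(z,w).
\]
This proves (ii), and with it part (a).

\emph{Part \textup{(b)}.} Require in addition that $6\Lambda\eps\le\lambda_0$, and choose a unit vector $n'$ not parallel to $n_1$. Give each leaf $z$ a twin $z^*$ at distance $0$. Define $F'$ to be $C$ at the inner vertices, and
\[
F'(z)=C\cap\bigl(p(z)+\R n_1\bigr),\qquad F'(z^*)=C\cap\bigl(p(z)+\R(n_1+\eps n')\bigr)
\]
at the leaves. This is an affine mapping. Its refinement $E=R_{\lambda_0}F'$ takes equal values at twins, so we may regard it as a mapping on $M$. Since $F'(z)\cap F'(z^*)=\{p(z)\}$ we have $E\subseteq F$.

Let $q\in P_0$ and let $z$ be a leaf. Write $q-p(z)=\alpha n_1+b$ as in \eqref{high}. The points $p(z)+\alpha n_1$ and $p(z)+\alpha(n_1+\eps n')$ lie within $6\Lambda\eps^2\le\lambda_0\eps$ of $q$. In particular they lie in $C$, and so in $F'(z)$ and $F'(z^*)$ respectively. Every other vertex of $M$ is at distance at least $\eps$ from $z$. It follows that $W_0\subseteq E$. By the above $E$ is critical for $(\lambda_1,\dots,\lambda_k)$, so that $F'$ is critical for $(\lambda_0,\dots,\lambda_k)$.
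\end{proof}

\section{The core conjecture}\label{conj}

We can now combine the preceding sections. The first theorem concerns the conjectured number of refinements, and the second an arbitrary number.

\begin{theorem}\label{main}
The core conjecture holds for $(m,X)$ if and only if $m\le2$ or $\dim X\le2$. More precisely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $m=2$ and $\dim X\ge3$ then it holds with $(\lambda_1,\lambda_2,\lambda_3)=(\gamma_2,2\gamma_2,92\gamma_2)$ and $\gamma=36\lambda_3$;
\item if $m\ge3$ and $\dim X\ge3$ then, for all $\lambda_1,\dots,\lambda_\ell,\gamma>0$, there are a finite metric space $M$ and a mapping $G\colon M\to\K_m(X)$ with a constant selection such that $G^{[\ell]}$ is not $\gamma$-Lipschitz.
\end{enumerate}
\end{theorem}
\begin{proof}
The cases $m=1$ and $\dim X=2$ are Shvartsman's theorems \cite{S21}. If $X=\R$ and $F=[a,b]$, then the endpoints of $R_1F(x)$ are $\sup_z(a(z)-\rho(x,z))$ and $\inf_z(b(z)+\rho(x,z))$. These are $1$-Lipschitz in $x$, and correctly ordered by the hypothesis on pairs of points. It remains to prove (a) and (b).

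Part (a). Here $\ell=3$. By (FP) the mapping $F$ has a $\gamma_2$-Lipschitz selection, so that Theorem~\ref{two} applies.

Part (b). Here $\ell\ge3$. Choose subspaces $Y_3\subset\dots\subset Y_\ell\subseteq X$ with $\dim Y_j=j$. Let $\theta$ be the constant of Theorem~\ref{tree} for the pair $(\lambda_{\ell-1},\lambda_\ell)$. By Proposition~\ref{quotient} there is $0\ne e\in Y_3$ such that the plane $Y_3/\R e$ has a $\theta$-flat chain of length two. By Theorem~\ref{tree}(b) it admits an affine mapping that is critical for $(\lambda_{\ell-2},\lambda_{\ell-1},\lambda_\ell)$.

Each $Y_j/\R e$ is isometrically a hyperplane of $Y_{j+1}/\R e$. Applying Proposition~\ref{suspension} $\ell-3$ times, we obtain a mapping into $Y_\ell/\R e$ that is critical for $(\lambda_1,\dots,\lambda_\ell)$. Its values have dimension at most $2$ if $\ell=3$, and at most $\ell-2$ if $\ell\ge4$. In both cases this is at most $m-1$. Now apply Proposition~\ref{cone} to the quotient map $Y_\ell\to Y_\ell/\R e$.
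\end{proof}

\begin{theorem}\label{never}
Suppose that $X$ satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ has a smooth and strictly convex subspace of dimension three;
\item $X$ is $l_1^n$ or $l_\infty^n$ with $n\ge5$;
\item $X$ is infinite-dimensional.
\end{enumerate}
Then for every $k\ge1$ and all $\lambda_1,\dots,\lambda_k,\gamma>0$ there are a finite metric space $M$ and a mapping $G\colon M\to\K_3(X)$ with a constant selection such that $G^{[k]}$ is not $\gamma$-Lipschitz.
\end{theorem}
\begin{proof}
Let $\theta$ be as in Theorem~\ref{tree}. In each case we choose a plane $Z$ with a $\theta$-flat chain of length $k$, and take the critical mapping into $Z$ given by Theorem~\ref{tree}(a). It then suffices to find a three-dimensional $Y\subseteq X$ and a map $Q\colon Y\to Z$ as in Proposition~\ref{cone}.

In case (a) let $Y$ be the given subspace and $Z$ any two-dimensional quotient. In finite dimensions smoothness and strict convexity are dual to each other and pass to subspaces, so $Z$ has both properties and Example~\ref{smooth} applies.

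In case (b) embed the plane $Z$ of Example~\ref{octagon} using the first four coordinates. Let $Y$ be spanned by $Z$ and the fifth basis vector, and let $Q$ be the coordinate projection.

In case (c) let $Z$ be the Euclidean plane, and let $\delta$ be given by Proposition~\ref{cone}. By Dvoretzky's theorem \cite{D} there are a three-dimensional $Y\subseteq X$ and an isomorphism $Y\to l_2^3$ that maps $B_Y$ to a set lying between the Euclidean balls of radii $1$ and $1+\delta$. Compose it with an orthogonal projection onto $Z$.
\end{proof}

\section{Selections through a prescribed point}\label{through}

Although $F^{[\ell]}$ need not be a core, it always lies between two cores. In this final section we prove this, for arbitrary $m$ and $X$. We fix $F\colon M\to\K_m(X)$ and parameters $\lambda_1,\dots,\lambda_\ell$, and put $\Lambda=\max_i\lambda_i$.

Define constants by $K_1=0$ and $K_N=(N-1)(2K_{N-1}+1)$. For a finite set $S\subseteq M$, call $c\in S$ a \emph{$j$-root} of $S$ if every $v\in F^{[j]}(c)$ is the value at $c$ of a $K_{|S|}\Lambda$-Lipschitz selection of $F$ on $S$. The proof below uses the usual splitting of a finite metric space into clusters. Keeping the root in the larger cluster is the idea of heavy path decomposition \cite{ST}.

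\begin{lemma}\label{roots}
Let $0\le j\le\ell$ and let $S\subseteq M$ be finite and non-empty.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|S|<2^{j+1}$ then $S$ has a $j$-root.
\item If $|S|\le2^j$ then every point of $S$ is a $j$-root.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $N=|S|$, the case $N=1$ being clear. Let $N\ge2$, so that $j\ge1$. There is a partition of $S$ into non-empty sets $S_1$ and $S_2$ with $\diam S\le(N-1)\rho(z_1,z_2)$ for all $z_i\in S_i$. If $\diam S=0$ any partition will do. Otherwise the graph joining points at distance less than $\diam S/(N-1)$ is disconnected, and we take a component for $S_1$.

We claim that a $j$-root $c_1$ of $S_1$ is a $j$-root of $S$, provided that $S_2$ has a $(j-1)$-root $c_2$. Given $v_1\in F^{[j]}(c_1)$, there is $v_2\in F^{[j-1]}(c_2)$ with $\nm{v_1-v_2}\le\Lambda\rho(c_1,c_2)$. Extend $v_1$ and $v_2$ to $K_{N-1}\Lambda$-Lipschitz selections on $S_1$ and $S_2$. Their union $g$ satisfies
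\[
\nm{g(z_1)-g(z_2)}\le(2K_{N-1}+1)\Lambda\diam S\le K_N\Lambda\rho(z_1,z_2)
\]
for $z_i\in S_i$, which proves the claim.

For (a), label the parts so that $|S_2|\le|S_1|$. Then $|S_2|<2^j$, and the induction hypothesis provides both roots. For (b), label them so that the given point lies in $S_1$. It is a $j$-root of $S_1$ by induction, while $|S_2|<2^j$, so that $S_2$ has a $(j-1)$-root by (a).
\end{proof}

Write $F_\lambda(x)$ for the set of values at $x$ of the $\lambda$-Lipschitz selections of $F$. These selections form a convex set that is compact for pointwise convergence. Hence $F_\lambda$ is a $\lambda$-core of $F$ as soon as one such selection exists.

\begin{theorem}\label{between}
Put $c_m=\gamma_mK_{2^{m+1}}$ and $\lambda=\min_i\lambda_i$. If all values of $F^{[\ell]}$ are non-empty then
\[
F_\lambda\subseteq F^{[\ell]}\subseteq F_{c_m\Lambda}.
\]
In particular, if $F$ satisfies the hypothesis of the core conjecture and $\lambda\ge\gamma_m$, then $F^{[\ell]}$ contains a $\lambda$-core of $F$ and is contained in a $c_m\Lambda$-core of $F$.
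\end{theorem}
\begin{proof}
The first inclusion was noted in Section~\ref{kan}. For the second let $v\in F^{[\ell]}(x)$, and let $F'$ be obtained from $F$ by replacing $F(x)$ with $\{v\}$. Let $S\subseteq M$ be non-empty with at most $2^\ell$ points. If $x\in S$, apply Lemma~\ref{roots}(b) to the root $x$ and the point $v$. Otherwise apply it to any $c\in S$ and any point of $F^{[\ell]}(c)$. In both cases $F'$ has a $K_{2^\ell}\Lambda$-Lipschitz selection on $S$. By (FP) it has a $c_m\Lambda$-Lipschitz selection on $M$, and this is a selection of $F$ with value $v$ at $x$.

Under the hypotheses of the last assertion $F$ has a $\lambda$-Lipschitz selection by (FP). Thus $F_\lambda$ is a core, and $F^{[\ell]}$ has non-empty values.
\end{proof}

Taking all parameters equal, we obtain a criterion that does not mention selections on finite sets. Up to the factor $c_m$, the least Lipschitz constant of a selection of $F$ is the infimum of those $\lambda$ for which $\ell$ refinements with parameter $\lambda$ leave all values non-empty.

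\end{document}
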